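\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SNR}{\mathsf{SNR}}

\begin{document}

\title{Approaching Compound Capacity with Scalar Codes under Arbitrary Mode-Dependent Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shehadeh and Kschischang showed that a fixed precoder, successive interference cancellation, and scalar Gaussian channel codes achieve the compound capacity of a two-mode channel whose insertion loss is known. We extend this architecture to any number of modes and any channel uncertainty. An explicit precoder across $T$ channel uses comes within $O(\log T/T)$ of capacity, simultaneously for all channels of a given mutual information. It needs an arbitrarily small excess of streams over signal dimensions, and no excess for two modes. We prove that no precoder with a white output has a gap of smaller order. We also prove that, for three or more complex modes, no finite linear precoder achieves capacity exactly, even when the insertion loss is known.
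\end{abstract}

\section{Overview}

\IEEEPARstart{M}{ode}-dependent loss (MDL) limits the capacity of multimode optical links, as its two-mode case, polarization-dependent loss (PDL), does for single-mode fiber. The transmitter usually cannot track the channel, so the relevant limit is a compound capacity. Shehadeh and Kschischang \cite{SK} achieve this limit for PDL with a known insertion loss (IL). They combine an orthogonal precoder across two channel uses with linear minimum mean square error (LMMSE) equalization and successive interference cancellation (SIC), so that only codes for the scalar additive white Gaussian noise (AWGN) channel are needed. They leave uncertain IL as an open question, and they expect that no exactly optimal generalization to more modes exists.

This paper addresses both points. We assume a memoryless channel with $n\geq2$ modes which is known to the receiver. The transmitter knows only that the mutual information is at least $C$. We ask how far below $C$ the guaranteed rate of LMMSE-SIC with scalar codes must be when the precoder spans $T$ channel uses. The \emph{load} of a precoder is its number of streams per signal dimension, and a precoder of load $1$ is \emph{square}.

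The gap to capacity is
\begin{itemize}
\item at most $O(\log T/T)$ for every $n$, with an explicit precoder of load at most $1+\eta$, for any fixed $\eta>0$ (Theorem~\ref{thm:main});
\item at most $O(\log T/T)$ for $n=2$ with a square precoder (Theorem~\ref{thm:two}), and at most $O(\log^2T/T)$ for every $n$ with a square precoder (Theorem~\ref{thm:main});
\item at least $\Omega(\log T/T)$ for every $n$ and every precoder with a white output, whatever its load (Theorem~\ref{thm:converse}).
\end{itemize}
The optimal gap for this architecture is therefore
\begin{equation*}
\Theta\left(\frac{\log T}{T}\right)
\end{equation*}
in every dimension. In addition, for $n\geq3$, the gap of every finite linear precoder is positive on every unitarily invariant class whose worst channel has any MDL (Theorem~\ref{thm:exact}). This confirms the expectation of \cite{SK} for complex channels.

Section~\ref{sec:existing} discusses earlier work and Section~\ref{sec:model} fixes the model. Sections~\ref{sec:scheme} and~\ref{sec:two} give the schemes, and Section~\ref{sec:limits} gives the converse results. Section~\ref{sec:practical} comments on implementation and on what remains open, and Section~\ref{sec:conclusion} concludes.

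\section{Existing Schemes}\label{sec:existing}

\subsection{LMMSE-SIC Schemes}

LMMSE-SIC preserves mutual information \cite[Chapter~8]{TV}, but it divides that information among the streams in a way that depends on the channel. The precoder of \cite{SK}, developed further in \cite{SK2}, gives the streams the arithmetic and harmonic means of two mode gains. This is optimal because one channel in the class considered there minimizes both means. The diagonal layering of D-BLAST \cite{Foschini} handles general classes, but each codeword then sees parallel channels of unknown qualities and a universal code is needed. Many layers of low rate can make scalar codes nearly optimal, as in the rateless codes of \cite{ETW}, at the price of a growing load.

\subsection{Joint Triangularization and Integer Forcing}

The closest result for general channels is the space--time geometric mean decomposition of Khina, Livni, Hitron, and Erez \cite{LKHE,KLHE}. For $K$ given channel matrices, it produces scalar channels of equal gain while discarding a fraction $(n^{K-1}-1)/T$ of the dimensions. Applied to a fine net in a compact class, it shows that capacity can be approached with scalar codes. However, a gap of $\epsilon$ then requires $T$ to be exponential in a power of $1/\epsilon$. Our precoder serves the whole continuum of channels with $T=O(\epsilon^{-1}\log(1/\epsilon))$.

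Ordentlich and Erez \cite{OE} study the same class as we do. Their precoded integer forcing uses a fixed precoder and scalar codes, and it has a gap bounded by a constant depending on $n$. That bound is uniform in $C$, which ours is not, but it does not tend to zero.

\subsection{Ideas Used Here}

Decision feedback on a stationary scalar channel yields a geometric mean of the spectrum \cite{CDEF}. We make a matrix channel nearly stationary by combining the staggering of D-BLAST with a vector-valued Gabor frame \cite{GL} of the ``painless'' type \cite{DGM}. One estimate uses the decay of singular values under low displacement rank \cite{BT}. The two-mode scheme builds on the Alamouti structure \cite{Alamouti} which also underlies \cite{SK}.

\section{Capacity of an MDL-Impaired Channel}\label{sec:model}

Logarithms are natural. We write $(\cdot)^*$ for the conjugate transpose, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_F$ for the Frobenius norm.

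\subsection{Compound Capacity}

Consider $\bb Y=\bb H\bb X+\bb Z$, where $\bb H\in\CC^{n\times n}$, the noise $\bb Z$ is standard circular Gaussian, and $\mathbb E\|\bb X\|^2\leq n\,\SNR$. Define
\begin{equation*}
\bb S=\SNR\,\bb H^*\bb H,\qquad \bb A=\bb I+\bb S,
\end{equation*}
and, for $C>0$,
\begin{equation*}
\HH_C=\{\bb H:\log\det\bb A\geq C\}.
\end{equation*}
This class has compound capacity $C$, achieved by a white Gaussian input.

A scheme for $\HH_C$ serves every other class of that capacity. Indeed, if a compact class has compound capacity $C$ with optimal input covariance $\SNR\,\bb K$, then its matrices $\bb H\bb K^{1/2}$ lie in $\HH_C$. Moreover, if $\bb H$ is random, a scheme for $\HH_C$ can fail only in the outage event $\log\det\bb A<C$, whatever the joint distribution of MDL and IL.

\subsection{Rate Guaranteed by LMMSE-SIC}

A \emph{precoder} across $T$ channel uses is a real $2nT\times N$ matrix $\bb G$ with
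\begin{equation}\label{eq:white}
\bb G\bb G^\intercal=\bb I.
\end{equation}
It maps $N$ independent real Gaussian streams of equal power to the real and imaginary parts of the inputs. Its load is $N/(2nT)$. Condition \eqref{eq:white} says that the channel input is white.

Let $\widehat{\bb S}$ be the real representation of $\bb S\otimes\bb I_T$, and let
\begin{equation*}
\bb M=\bb I_N+\bb G^\intercal\widehat{\bb S}\bb G.
\end{equation*}
Write $\bb M_k$ for its leading $k\times k$ block and $p_k=\det\bb M_k$, with $p_0=1$. Streams are decoded in the order $N,\dots,1$. The signal-to-interference-plus-noise ratio of stream $k$ satisfies
\begin{equation}\label{eq:sinr}
1+\mathsf{SINR}_k=\frac{p_k}{p_{k-1}}=\min_{\bb u:\,u_k=1}\bb u^\intercal\bb M_k\bb u.
\end{equation}
Each stream has its own scalar AWGN code, so the rate guaranteed over a class $\HH$ is
\begin{equation}\label{eq:rate}
R(\bb G,\HH)=\frac1{2T}\sum_{k=1}^N\inf_{\bb H\in\HH}\log\frac{p_k}{p_{k-1}}.
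\end{equation}

A complex $nT\times N$ matrix with $\bb G\bb G^*=\bb I$ is a special case, in which each complex stream is two real streams of equal SINR. For such \emph{complex-linear} precoders, we use $\bb M=\bb I+\bb G^*(\bb S\otimes\bb I_T)\bb G$ and replace $1/(2T)$ by $1/T$ in \eqref{eq:rate}.

By \eqref{eq:sinr}, scaling $\bb S$ down cannot increase any SINR. To bound $R(\bb G,\HH_C)$ from below, it therefore suffices to consider channels with
\begin{equation}\label{eq:reduce}
\log\det\bb A=C,\qquad\text{and hence}\qquad\bb I\preceq\bb A\preceq e^C\bb I.
\end{equation}

\section{Scheme for Any Number of Modes}\label{sec:scheme}

\begin{theorem}\label{thm:main}
Let $n\geq2$, $C>0$, and $0<\eta\leq1$. There is a constant $c=c(n,C,\eta)$ such that, for every $T\geq2$, there is a complex-linear precoder of load at most $1+\eta$ with
\begin{equation*}
R(\bb G,\HH_C)\geq C-c\,\frac{\log T}{T},
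\end{equation*}
and a square one with $R(\bb G,\HH_C)\geq C-c\log^2T/T$.
\end{theorem}

\subsection{Setup}

Choose integers $L,P\geq1$ and $0\leq W\leq P$, and put
\begin{equation*}
T=LP,\qquad J=n(P+W),\qquad N=LJ.
\end{equation*}
Define a window on the integers by
\begin{equation*}
w(\tau)=\begin{cases}
\sin\frac{\pi\tau}{2W}&1\leq\tau\leq W\\
1&W<\tau\leq P\\
\cos\frac{\pi(\tau-P)}{2W}&P<\tau\leq P+W
\end{cases}
\end{equation*}
and $w(\tau)=0$ elsewhere. The squares of its values sum to $1$ on each residue class modulo $P$. The vector window
\begin{equation*}
\bb g(\tau)=\sum_{j=1}^n w\big(\tau-(j-1)(P+W)\big)\,\bb e_j\in\CC^n
\end{equation*}
visits the modes one after another and is supported on $\{1,\dots,J\}$.

Let $\boldsymbol\delta_t$, with $t$ taken modulo $T$, be the standard basis of $\CC^T$. For a finitely supported $\bb v:\mathbb Z\to\CC^n$, let $\bb G[\bb v]$ be the $nT\times N$ matrix whose $k$th column is
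\begin{equation}\label{eq:precoder}
\frac1{\sqrt J}\sum_\tau e^{2\pi ik\tau/N}\,\bb v(\tau)\otimes\boldsymbol\delta_{kP+\tau}.
\end{equation}
Our precoder is $\bb G[\bb g]$, of load $1+W/P$.

Suppose that $\bb v$ is supported on $\{1,\dots,J\}$. Writing $k=m+yL$ and summing over $y=0,\dots,J-1$ removes all terms with distinct values of $\tau$ from $\bb G[\bb v]\bb G[\bb v]^*$. What remains is
\begin{equation}\label{eq:frame}
\bb G[\bb v]\bb G[\bb v]^*=\sum_{t=1}^T\Bigg(\sum_{\tau\equiv t\ (\mathrm{mod}\ P)}\!\!\bb v(\tau)\bb v(\tau)^*\Bigg)\otimes\boldsymbol\delta_t\boldsymbol\delta_t^*.
\end{equation}
In particular, $\bb G[\bb g]\bb G[\bb g]^*=\bb I$.

We will show that almost every stream receives almost the same share of the mutual information. Write $r_k=\log(p_k/p_{k-1})$.

\begin{proposition}\label{prop}
Let $\kappa\geq1$. There are $c,\sigma>0$, depending only on $n$ and $\kappa$, and numbers $\varepsilon_k$ such that, for all $\bb A$ with $\bb I\preceq\bb A\preceq\kappa\bb I$,
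\begin{equation}\label{eq:prop}
\left|r_k-\frac TN\log\det\bb A\right|\leq\varepsilon_k+ce^{-\sigma L},
\end{equation}
and
\begin{equation*}
\sum_{k=1}^N\varepsilon_k\leq\begin{cases}cN/W&W\geq1\\ cL\log N&W=0.\end{cases}
\end{equation*}
If $W=0$ and $\bb A$ is diagonal, the term $ce^{-\sigma L}$ can be omitted.
\end{proposition}

The next two subsections prove this. In them, $c$ denotes constants depending only on $n$ and $\kappa$.

\subsection{Averaging over a Phase}

For real $\varphi$, put $\bb G_\varphi=\bb G[e^{i\varphi\tau/P}\bb g(\tau)]$ and
\begin{equation*}
\bb M(\varphi)=\bb I+\bb G_\varphi^*(\bb S\otimes\bb I_T)\bb G_\varphi.
\end{equation*}
By \eqref{eq:frame}, $\bb G_\varphi\bb G_\varphi^*=\bb I$. Thus $\bb I\preceq\bb M(\varphi)\preceq\kappa\bb I$ and $\det\bb M(\varphi)=(\det\bb A)^T$. The $(k,l)$ entry of $\bb M(\varphi)-\bb I$ is
\begin{equation*}
\frac1J\sum\bb g(\tau)^\intercal\bb S\,\bb g(\tau')\,e^{2\pi i(l\tau'-k\tau)/N}e^{i\mu\varphi},
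\end{equation*}
summed over the $\tau,\tau'$ for which $\mu=(\tau'-\tau)/P$ is an integer congruent to $k-l$ modulo $L$. Only $|\mu|<2n$ contributes, so $\bb M(\varphi)$ is a trigonometric polynomial of degree less than $2n$. The same formula gives
\begin{align}
\bb M(\varphi)_{k+1,l+1}&=\bb M(\varphi+2\pi P/N)_{kl},\label{eq:shift}\\
\bb M(\varphi+2\pi/L)_{kl}&=e^{2\pi i(k-l)/L}\,\bb M(\varphi)_{kl}.\label{eq:period}
\end{align}

Take a principal block of $\bb M(\varphi)$ on $k$ consecutive indices, and let $F(k)$ be the mean over $\varphi\in[0,2\pi]$ of its log-determinant. By \eqref{eq:shift}, $F(k)$ does not depend on the position of the block. Put $F(0)=0$ and $\bar r_k=F(k)-F(k-1)$. We claim that
\begin{equation}\label{eq:phase}
|r_k-\bar r_k|\leq ce^{-\sigma L}.
\end{equation}

The Fourier coefficients of $\bb M(\varphi)$ have norm at most $\kappa$. Define $\sigma$ by $4n\kappa(e^{2n\sigma}-1)=1/2$. For complex $\varphi$ with $|\mathrm{Im}\,\varphi|\leq\sigma$, we then have $\|\bb M(\varphi)-\bb M(\mathrm{Re}\,\varphi)\|\leq1/2$. Hence $\bb M_k(\varphi)$ has Hermitian part at least $\bb I/2$ and norm at most $\kappa+1/2$. With $\bb u=\bb M_k(\varphi)^{-1}\bb e_k$, the ratio
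\begin{equation*}
p_{k-1}(\varphi)/p_k(\varphi)=\bb e_k^*\bb u=\bb u^*\bb M_k(\varphi)^*\bb u
\end{equation*}
has modulus at most $2$ and real part at least $\frac12(\kappa+\frac12)^{-2}$.

It follows that $r_k(\varphi)=\log(p_k(\varphi)/p_{k-1}(\varphi))$ is holomorphic and bounded by $c$ on this strip. By \eqref{eq:period}, it has period $2\pi/L$. Its Fourier series thus has only the frequencies $jL$, with coefficients bounded by $ce^{-\sigma L|j|}$. Evaluating at $\varphi=0$ gives \eqref{eq:phase}.

If $W=0$ and $\bb A$ is diagonal, only $\mu=0$ contributes, and $r_k=\bar r_k$ exactly.

\subsection{Edge Effects}

We now show that $\bar r_k$ is nearly constant away from the two ends. Let $\lambda_k=\bar r_k-\bar r_{k+1}$.

Fix a real $\varphi$ and integers $1\leq m\leq k\leq N-m$. Split $\{1,\dots,k+m\}$ into its first $m$ indices $I_1$, its last $m$ indices $I_2$, and the rest $I_0$. Let $\bb V=\bb M_{k+m}(\varphi)^{-1}$, so that $\kappa^{-1}\bb I\preceq\bb V\preceq\bb I$, and let $\bb V_{ab}$ be its $(I_a,I_b)$ block. Jacobi's identity for complementary minors gives
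\begin{multline*}
\frac{\det\bb M_{I_1\cup I_0}\,\det\bb M_{I_0\cup I_2}}{\det\bb M_{I_0}\,\det\bb M_{k+m}}\\
=\frac{\det\bb V_{22}}{\det(\bb V_{22}-\bb V_{12}^*\bb V_{11}^{-1}\bb V_{12})}.
\end{multline*}
Both $\bb V_{11}$ and the Schur complement in the denominator are at least $\kappa^{-1}\bb I$. The logarithm of the ratio therefore lies between $0$ and $\kappa^2\|\bb V_{12}\|_F^2$. Its mean over $\varphi$ is $2F(k)-F(k-m)-F(k+m)$, so
\begin{equation}\label{eq:second}
0\leq\sum_{|j|<m}(m-|j|)\lambda_{k+j}\leq\kappa^2\max_\varphi\|\bb V_{12}\|_F^2.
\end{equation}
Taking $m=1$ shows that every $\lambda_k$ is nonnegative.

To bound $\bb V_{12}$, let $\bb E=\diag(e^{2\pi il/N})_{l=1}^N$, and let $\bb\Lambda$ be the cyclic shift $\boldsymbol\delta_t\mapsto\boldsymbol\delta_{t+1}$. From \eqref{eq:precoder},
\begin{gather*}
e^{i\varphi/P}(\bb I\otimes\bb\Lambda)\bb G_\varphi\bb E=\bb G_\varphi+\bb\Delta,\\
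\bb\Delta=\bb G\big[e^{i\varphi\tau/P}(\bb g(\tau-1)-\bb g(\tau))\big].
\end{gather*}
Since $\bb I\otimes\bb\Lambda$ commutes with $\bb S\otimes\bb I$,
\begin{multline*}
\bb E^*\bb M(\varphi)\bb E-\bb M(\varphi)\\
=\bb\Delta^*(\bb S\otimes\bb I)(\bb G_\varphi+\bb\Delta)+\bb G_\varphi^*(\bb S\otimes\bb I)\bb\Delta.
\end{multline*}
There are two cases.
\begin{itemize}
\item If $W\geq1$, then $\bb g(\tau-1)-\bb g(\tau)$ is supported on $\{1,\dots,J\}$. It has at most one nonzero entry, of size at most $\pi/(2W)$, and each mode occurs at most twice in a residue class modulo $P$. By \eqref{eq:frame}, $\|\bb\Delta\|\leq3/W$. The commutator $[\bb M(\varphi),\bb E]$ then has norm at most $6\kappa/W$.
\item If $W=0$, the difference is nonzero at $n+1$ values of $\tau$, each contributing rank at most $L$ to $\bb\Delta$. The commutator then has rank at most $\rho=2(n+1)L$.
\end{itemize}

Restricting $\bb E$ to the first $k+m$ indices, we have $[\bb E,\bb V]=\bb V[\bb M_{k+m},\bb E]\bb V$. The same norm or rank bound thus holds for
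\begin{equation*}
\bb B=\bb E_1\bb V_{12}-\bb V_{12}\bb E_2,
\end{equation*}
where $\bb E_a$ is the restriction of $\bb E$ to $I_a$.

Suppose now that $5m\leq k\leq N-5m$, and let $\zeta=e^{2\pi i/N}$. Every index in $I_2$ has cyclic distance at least $4m$ from $1$. Hence
\begin{equation*}
\|\bb E_1-\zeta\bb I\|\leq\frac{2\pi m}N,\qquad\|(\bb E_2-\zeta\bb I)^{-1}\|\leq\frac N{16m},
\end{equation*}
and the product of these bounds is less than $1/2$. We also have
\begin{equation}\label{eq:iterate}
\bb V_{12}=\big((\bb E_1-\zeta\bb I)\bb V_{12}-\bb B\big)(\bb E_2-\zeta\bb I)^{-1}.
\end{equation}
For $W\geq1$, this gives $\|\bb V_{12}\|\leq cN/(Wm)$. For $W=0$, iterating \eqref{eq:iterate} $j$ times places $\bb V_{12}$ within $2^{-j}$ of a matrix of rank at most $j\rho$. Summing squared singular values then gives $\|\bb V_{12}\|_F^2\leq4\rho/3$. In both cases,
\begin{equation*}
\|\bb V_{12}\|_F^2\leq cm\,\psi(m),\quad
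\psi(m)=\begin{cases}\big(N/(Wm)\big)^2&W\geq1\\ L/m&W=0.\end{cases}
\end{equation*}

By \eqref{eq:second}, we get $\sum_{|j|\leq m/2}\lambda_{k+j}\leq c\psi(m)$ whenever $5m\leq k\leq N-5m$. Ten such sums cover all $l$ with $5m\leq\min(l,N-l)<10m$. Adding the bounds for $m,2m,4m,\dots$ yields
\begin{equation*}
\sum_{l:\,\min(l,N-l)\geq5m}\lambda_l\leq c\psi(m).
\end{equation*}
Let $d_k=\min(k,N+1-k)$. The difference between $\bar r_k$ and $\bar r_{\lceil N/2\rceil}$ is, up to sign, a sum of terms $\lambda_l$ with $\min(l,N-l)\geq d_k$. It is also at most $\log\kappa$ in absolute value. Consequently,
\begin{equation*}
|\bar r_k-\bar r_{\lceil N/2\rceil}|\leq\xi_k:=c\min\{1,\psi(d_k)\}.
\end{equation*}
The sum of the $\xi_k$ is at most $cN/W$ for $W\geq1$ and at most $cL\log N$ for $W=0$. The average of the $\bar r_k$ is $F(N)/N=(T/N)\log\det\bb A$. Together with \eqref{eq:phase}, this proves Proposition~\ref{prop} with $\varepsilon_k=\xi_k+N^{-1}\sum_l\xi_l$.\hfill$\square$

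\subsection{Choice of Parameters}

We now prove Theorem~\ref{thm:main}. Bounded values of $T$ are covered by enlarging $c$, so let $T$ be large. By \eqref{eq:reduce}, we may take $\kappa=e^C$. Choose
\begin{equation*}
L=\lceil\sigma^{-1}\log T\rceil,\qquad P=\lfloor T/L\rfloor.
\end{equation*}
Apply $\bb G[\bb g]$ to $LP$ channel uses, and the identity precoder at rate zero to the others, of which there are fewer than $L$. Since $N\leq2nT$, we have $Ne^{-\sigma L}\leq2n$. Summing \eqref{eq:prop} gives
\begin{equation*}
T\,R(\bb G,\HH_C)\geq(T-L)C-\sum_k\varepsilon_k-2nc.
\end{equation*}
With $W=\lfloor\eta P\rfloor$, the load is at most $1+\eta$ and $\sum_k\varepsilon_k=O(L/\eta)$. With $W=0$, the precoder is square and $\sum_k\varepsilon_k=O(L\log T)$.\hfill$\square$

\section{Square Scheme for PDL Channels}\label{sec:two}

For two modes, widely linear processing removes the extra logarithm from the square scheme.

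\begin{theorem}\label{thm:two}
Let $n=2$ and $T\geq2$. There is a square precoder, depending only on $T$, such that $R(\bb G,\HH_C)\geq C-c\log T/T$ for every $C>0$, where $c$ depends only on $C$.
\end{theorem}

\subsection{Setup}

Leaving one channel use at rate zero if necessary, assume that $T=2P$. Take pairs of streams $\bb u_1,\dots,\bb u_T\in\CC^2$ and form
\begin{equation*}
\bb v_t=\frac1{\sqrt T}\sum_{k=1}^Te^{2\pi ikt/T}\bb u_k,\qquad
\bb\Omega=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\end{equation*}
Send $\bb v_t$ for $t\leq P$ and $\bb\Omega\overline{\bb v}_t$ for $t>P$. This map is real orthogonal. The receiver conjugates the last $P$ outputs and decodes the pairs in the order $T,\dots,1$.

\subsection{LMMSE-SIC}

After conjugation, the channel is complex-linear in the streams. Since $\bb\Omega^\intercal\overline{\bb A}\bb\Omega=\adj\bb A$, we have
\begin{equation*}
\bb M=\bb A\otimes\bb\Pi+(\adj\bb A)\otimes(\bb I-\bb\Pi),
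\end{equation*}
where $\bb\Pi_{kl}=T^{-1}\sum_{t=1}^Pe^{2\pi i(l-k)t/T}$.

Let $a,b$ be the eigenvalues of $\bb A$. In an eigenbasis, $\adj\bb A=\diag(b,a)$. Applying this change of basis within every pair turns $\bb M$ into the direct sum of
\begin{equation*}
\bb M'=a\bb\Pi+b(\bb I-\bb\Pi)\quad\text{and}\quad\bb M''=b\bb\Pi+a(\bb I-\bb\Pi).
\end{equation*}
These are conjugate under $\diag((-1)^k)$, so they have the same leading minors $p'_k$. The Schur complement belonging to pair $k$ is therefore $(p'_k/p'_{k-1})\bb I_2$ in every basis. Both streams of that pair support the rate $\log(p'_k/p'_{k-1})$.

Now $\bb M'$ is the matrix of Section~\ref{sec:scheme} for $L=1$, $W=0$, and the diagonal channel $\diag(a,b)$. By the last assertion of Proposition~\ref{prop} and \eqref{eq:reduce},
\begin{equation*}
\log(p'_k/p'_{k-1})\geq C/2-\varepsilon_k,\qquad\textstyle\sum_k\varepsilon_k=O(\log T).
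\end{equation*}
Summing over the $2T$ streams proves Theorem~\ref{thm:two}.\hfill$\square$

For $T=2$, the two pivots are $(a+b)/2$ and $2ab/(a+b)$, the two means of \cite{SK}. As $T$ grows, the pivots away from the ends tend to $\sqrt{ab}$, which is constant among channels of equal mutual information.

\section{Limits of Finite Precoders}\label{sec:limits}

\subsection{The Logarithm Is Necessary}

The lower bound needs only a short arc of diagonal channels.

\begin{theorem}\label{thm:converse}
Let $n\geq2$ and $0<\beta\leq C/n$. Suppose that $\HH$ contains, for every $x\in[-\beta,\beta]$, a channel with
\begin{equation*}
\bb A_x=e^{C/n}\diag(e^x,e^{-x},1,\dots,1).
\end{equation*}
There is $c=c(\beta)>0$ such that every precoder, for every $T$ and $N$, satisfies
\begin{equation*}
R(\bb G,\HH)\leq C-c\,\frac{\log(4T)}T.
\end{equation*}
\end{theorem}

This applies to $\HH_C$, and also to its subclass with any prescribed positive bound on the MDL. The idea is to continue the minors $p_k$ analytically in $x$. A small gap forces long runs of them to be nearly proportional. At $x+i\pi$, however, two mode gains are negative and the minors must keep changing sign.

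Let $\Sigma=\{z:|\mathrm{Re}\,z|\leq\beta\}$ and $\ell=\{x+i\pi:|x|\leq\beta/2\}$.

\begin{lemma}\label{lem}
There is $\gamma=\gamma(\beta)>0$ with the following property. Let $f$ be entire with $|f|\leq1$ on $\Sigma$. If $|f|\leq\delta\leq1$ on a subset of $[-\beta,\beta]$ of measure at least $\beta$, then $|f|\leq\delta^\gamma$ on $\ell$.
\end{lemma}

\begin{proof}
Consider the rectangle $|\mathrm{Re}\,z|<\beta$, $0<\mathrm{Im}\,z<2\pi$. Its Poisson kernel has a positive lower bound for interior points in $\ell$ and boundary points in $[-3\beta/4,3\beta/4]$. This interval contains a part of the given subset of measure at least $\beta/2$. The subset thus has harmonic measure at least some $\gamma>0$ from every point of $\ell$. The claim follows because $\log|f|$ is subharmonic and nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Add rows to $\bb G$ to obtain an $N\times N$ orthogonal matrix $\bb O$. Then
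\begin{equation}\label{eq:dilate}
\bb M(z)=\bb O^\intercal\big(\widehat{\bb A}_z\oplus\bb I\big)\bb O,
\end{equation}
where $\widehat{\bb A}_z$ is diagonal and repeats each entry of $\bb A_z$ exactly $2T$ times. We use \eqref{eq:dilate} for complex $z$. By the Cauchy--Binet formula, $p_k(z)$ is a Laurent polynomial in $e^z$ with nonnegative coefficients. In particular, $|p_k(z)|\leq p_k(\mathrm{Re}\,z)$.

Define
\begin{gather*}
q_k=\min_{|x|\leq\beta}\frac{p_k(x)}{p_{k-1}(x)},\qquad f_k=\frac{p_k}{q_1\cdots q_k},\\
\Gamma=2TC-\sum_k\log q_k.
\end{gather*}
Then $R(\bb G,\HH)\leq C-\Gamma/(2T)$. Since $p_N=e^{2TC}$, on $[-\beta,\beta]$ we have
\begin{equation}\label{eq:chain}
1=f_0\leq f_1\leq\dots\leq f_N=e^\Gamma.
\end{equation}
Hence $|f_k|\leq e^\Gamma$ on $\Sigma$.

\emph{Counting negative eigenvalues.}
For real $x$, the matrix $\bb M_k(x+i\pi)$ is real symmetric. Let $\nu_k(x)$ be its number of negative eigenvalues. We have $\nu_0=0$ and, by \eqref{eq:dilate}, $\nu_N=4T$. Cauchy interlacing gives $\nu_{k+1}-\nu_k\in\{0,1\}$.

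Map the interior of $\Sigma$ conformally onto the unit disc, fixing $0$. Since $f_k(0)\geq1$, Jensen's formula shows that $f_k$ has at most $c_1\Gamma$ zeros on $\ell$, counted with multiplicity, where $c_1=c_1(\beta)$. The nullity of $\bb M_k$ at such a zero is at most the multiplicity of the zero. Continuity of eigenvalues then gives
\begin{equation}\label{eq:inertia}
|\nu_k(x)-\nu_k(0)|\leq c_1\Gamma\qquad(|x|\leq\beta/2).
\end{equation}

\emph{A run of nearly equal minors.}
Let $Z=\lfloor2c_1\Gamma\rfloor+1$ and $K=\lfloor4T/Z\rfloor$. We claim that
\begin{equation}\label{eq:K}
K\leq\Gamma\,(2e^\Gamma)^{1/\gamma^2}.
\end{equation}
Assume that $K\geq1$, and choose $k_0<\dots<k_K$ with $\nu_{k_j}(0)=jZ$. By \eqref{eq:chain}, two consecutive members $k<k'$ of this sequence satisfy
\begin{equation*}
\int_{-\beta}^\beta(f_{k'}-f_k)\,dx\leq2\beta e^\Gamma\delta,\qquad\delta=\frac{1-e^{-\Gamma}}K.
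\end{equation*}
By Markov's inequality and \eqref{eq:chain}, there is a set of measure at least $\beta$ on which $0\leq f_l-f_k\leq2e^\Gamma\delta$ for all $k\leq l\leq k'$. Lemma~\ref{lem}, applied to $(f_l-f_k)/(2e^\Gamma)$, gives
\begin{equation}\label{eq:close}
|f_l-f_k|\leq2e^\Gamma\delta^\gamma\quad\text{on }\ell.
\end{equation}

\emph{A sign change within the run.}
Fix $|x|\leq\beta/2$. By \eqref{eq:inertia} and $Z>2c_1\Gamma$, we have $\nu_{k'}(x)>\nu_k(x)$. Some $l\in(k,k']$ therefore has $\nu_l(x)=\nu_k(x)+1$, and so $f_lf_k\leq0$ at $x+i\pi$. With \eqref{eq:close}, this shows that $|f_k|\leq2e^\Gamma\delta^\gamma$ throughout $\ell$.

Apply Lemma~\ref{lem} to $z\mapsto f_k(i\pi-z)/(2e^\Gamma)$ and evaluate at $z=i\pi$. We obtain
\begin{equation*}
1\leq f_k(0)\leq2e^\Gamma\delta^{\gamma^2}.
\end{equation*}
Since $\delta\leq\Gamma/K$, this proves \eqref{eq:K}. Finally,
\begin{align*}
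4T<Z(K+1)&\leq(1+2c_1\Gamma)\big(1+\Gamma(2e^\Gamma)^{1/\gamma^2}\big)\\
&\leq e^{c_2\Gamma}
\end{align*}
for some $c_2=c_2(\beta)$. Thus $\Gamma\geq\log(4T)/c_2$.
\end{proof}

\subsection{No Exact Scheme Beyond Two Modes}

The arc in Theorem~\ref{thm:converse} has varying IL, which is why it does not conflict with \cite{SK}. The next result also covers known IL. It allows the precoder to be tuned to the SNR, and it does not assume \eqref{eq:white}.

\begin{theorem}\label{thm:exact}
Let $n\geq3$. Let $\HH$ be a compact class which is invariant under $\bb H\mapsto\bb H\bb U$ for all unitary $\bb U$. Suppose that its compound capacity $C=\min_\HH\log\det\bb A$ is attained by a channel for which $\bb S$ is not a multiple of $\bb I$. Then
\begin{equation*}
R(\bb G,\HH)<C
\end{equation*}
for all $T$ and $N$ and every real $2nT\times N$ matrix $\bb G$ with $\tr\bb G\bb G^\intercal\leq2nT$. For $n=2$, the same holds for every complex-linear $\bb G$ meeting this power constraint.
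\end{theorem}

The proof is in the Appendix. When $\tr\bb S$ is fixed and the class contains any channel with MDL, the hypothesis on the minimizer follows from the inequality between arithmetic and geometric means. Thus the exact result of \cite{SK} is confined to two modes, and the widely linear processing used there cannot be avoided.

\section{Performance and Practical Considerations}\label{sec:practical}

\subsection{Complexity}

The precoder \eqref{eq:precoder} consists of $L$ fast Fourier transforms of length $J$, followed by windowing and overlap-add. The two-mode precoder needs one transform per polarization. Stream rates are read from \eqref{eq:prop} and require no knowledge of the channel beyond $C$. The price of the added generality is that the number of cancellation stages and code rates grows with $T$, whereas \cite{SK} needs two codes. We have not optimized the constants.

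For square precoders, $\bb M=\bb G^*(\bb A\otimes\bb I)\bb G$, so $\bb A$ may be divided by its least eigenvalue before applying Proposition~\ref{prop}. The constants in \eqref{eq:prop} then depend only on $n$ and a bound on the MDL, uniformly in the SNR.

\subsection{Scope and Open Cases}

Theorems~\ref{thm:main} and~\ref{thm:two} apply to real channel matrices by treating two real channel uses as one complex use. The proof of Theorem~\ref{thm:converse} also applies, with $T$ real dimensions per mode in place of $2T$. Theorem~\ref{thm:exact} is proved only for complex channels.

Three questions remain. For square precoders and $n\geq3$, our bounds differ by a factor of $\log T$. Theorem~\ref{thm:converse} assumes the white, capacity-achieving input, and we do not know whether a slightly colored input can remove its logarithm. For known IL and $n\geq3$, we have shown that the gap is positive and $O(\log T/T)$, but we have not determined its order.

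\section{Conclusion}\label{sec:conclusion}

A channel-independent precoder with LMMSE-SIC and scalar AWGN codes approaches compound capacity for any number of modes and any combination of MDL and IL. On the class of all channels of a given mutual information, the best gap for white precoders across $T$ channel uses is $\Theta(\log T/T)$, and a windowed Fourier transform attains it. Beyond two complex modes, no finite linear precoder closes the gap.

\appendix[On the Impossibility of an Exact Scheme]

We prove Theorem~\ref{thm:exact}. An exact scheme would make all leading minors of $\bb M$ constant over a unitary orbit. We rule this out using the Whitehead group $K_1$.

\subsection{Consequences of Exactness}

Suppose that $R(\bb G,\HH)\geq C$. Let $s_1,\dots,s_n$ be the eigenvalues of the minimizing $\bb S$, ordered so that $s_1,s_2,s_3$ are not all equal. Consider the channels $\bb S_{\bb U}=\bb U\diag(s_j)\bb U^*$, and put
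\begin{equation*}
\bb Q=\bb G\bb G^\intercal,\qquad\bb D_{\bb U}=\widehat{\bb S}_{\bb U}^{1/2}(\bb Q-\bb I)\widehat{\bb S}_{\bb U}^{1/2}.
\end{equation*}
By our assumption and the strict concavity of $\log\det$,
\begin{align*}
2TC\leq\log p_N&=\log\det(\bb I+\widehat{\bb S}_{\bb U}+\bb D_{\bb U})\\
&\leq2TC+\tr\big((\bb I+\widehat{\bb S}_{\bb U})^{-1}\bb D_{\bb U}\big),
\end{align*}
with equality in the last step only if $\bb D_{\bb U}=\bb0$. The Haar average of the trace is a nonnegative multiple of $\tr\bb Q-2nT\leq0$. Equality must therefore hold throughout, for every $\bb U$. Each term of \eqref{eq:rate} then equals its infimum. We conclude that
\begin{equation}\label{eq:exact}
\widehat{\bb S}_{\bb U}^{1/2}\bb Q\,\widehat{\bb S}_{\bb U}^{1/2}=\widehat{\bb S}_{\bb U},\quad\text{and each $p_k$ is constant in $\bb U$.}
\end{equation}

\subsection{Complexification}

Let $X$ be the quotient of $GL_3(\CC)$ by its diagonal subgroup. It is a smooth affine variety, whose coordinate ring we denote by $\mathcal R$. The matrices $\bb P_j=\bb U\bb e_j\bb e_j^\intercal\bb U^{-1}$, for $j=1,2,3$, are mutually annihilating idempotents over $\mathcal R$. Define
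\begin{equation*}
\bb S=\Big(\sum_{j=1}^3s_j\bb P_j\Big)\oplus\diag(s_4,\dots,s_n),
\end{equation*}
and define $\bb S^{1/2}$ in the same way using $\sqrt{s_j}$.

For Hermitian $\bb B$, the real representation $\widehat{\bb B}$ is conjugate, by a fixed complex matrix, to $(\bb B\otimes\bb I_T)\oplus(\bb B^\intercal\otimes\bb I_T)$. We use this formula to define $\widehat{\bb B}$ over $\mathcal R$. The unitary group is Zariski dense in $GL_3(\CC)$, so \eqref{eq:exact} holds identically on $X$.

Recall that $K_1(\mathcal R)$ is the stable general linear group of $\mathcal R$ modulo elementary matrices. The leading minors of $\bb M=\bb I+\bb G^\intercal\widehat{\bb S}\bb G$ are nonzero constants. Gaussian elimination over $\mathcal R$ therefore reduces $\bb M$ to a constant diagonal matrix, and its class lies in the image of $\CC^\times$.

The matrices $\bb I+\bb B_1\bb B_2$ and $\bb I+\bb B_2\bb B_1$, when invertible, have the same class in $K_1$. This follows by eliminating in either order in $\left[\begin{smallmatrix}\bb I&\bb B_1\\-\bb B_2&\bb I\end{smallmatrix}\right]$. Take $\bb B_1=\bb G^\intercal\widehat{\bb S}^{1/2}$ and $\bb B_2=\widehat{\bb S}^{1/2}\bb G$. By \eqref{eq:exact},
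\begin{equation}\label{eq:trivial}
[\bb I+\widehat{\bb S}]\ \text{ lies in the image of }\CC^\times\text{ in }K_1(\mathcal R).
\end{equation}

\subsection{The Obstruction}

We use three standard facts.
\begin{itemize}
\item A flat map of smooth varieties whose fibers are affine spaces induces an isomorphism on $K_1$ \cite[\S7, Proposition~4.1]{Quillen}.
\item For a rank-$r$ vector bundle $\mathcal E$ on a variety $Y$, we have $K_q(\mathbb P\mathcal E)=\bigoplus_{j=0}^{r-1}[\mathcal O(-j)]\cdot K_q(Y)$, each summand being a copy of $K_q(Y)$ \cite[\S8, Theorem~2.1]{Quillen}.
\item If $\bb P$ is an idempotent over $\mathcal R$ and $\lambda\in\CC^\times$, the product of $[\mathrm{im}\,\bb P]\in K_0(\mathcal R)$ with $\lambda$ is the class of $\bb I+(\lambda-1)\bb P$ \cite[Chapter~III]{Weibel}.
\end{itemize}

The variety $X$ is a bundle with fiber $\CC^3$ over the variety $\mathcal F$ of complete flags in $\CC^3$. In turn, $\mathcal F$ is a projective bundle over $\mathbb P^2$. The first two facts and $K_1(\CC)=\CC^\times$ give
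\begin{equation*}
K_1(\mathcal R)\cong K_0(\mathcal F)\otimes\CC^\times.
\end{equation*}
Let $\mathcal L_1,\mathcal L_2,\mathcal L_3$ be the successive quotients of the tautological flag. The images of $\bb P_j$ and $\bb P_j^\intercal$ are the pullbacks of $\mathcal L_j$ and its dual $\mathcal L_j^\vee$. By the third fact, up to the image of $\CC^\times$,
\begin{equation*}
[\bb I+\widehat{\bb S}]=T\sum_{j=1}^3\big([\mathcal L_j]+[\mathcal L_j^\vee]\big)\otimes(1+s_j).
\end{equation*}

Apply the homomorphism $[\mathcal E]\otimes\lambda\mapsto\log|\lambda|\,\mathrm{ch}_2(\mathcal E)$, where $\mathrm{ch}_2$ is the component of the Chern character in $H^4(\mathcal F,\mathbb R)$. It vanishes on the image of $\CC^\times$. With $x_j=c_1(\mathcal L_j)$, statement \eqref{eq:trivial} becomes
\begin{equation*}
\sum_{j=1}^3a_jx_j^2=0,\qquad a_j=\log(1+s_j).
\end{equation*}
The ring $H^*(\mathcal F,\mathbb R)$ is $\mathbb R[x_1,x_2,x_3]$ modulo the elementary symmetric polynomials $e_1,e_2,e_3$. Comparing coefficients of squares, the relation must have the form
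\begin{equation*}
\sum_ja_jx_j^2=e_1\sum_ja_jx_j+b\,e_2
\end{equation*}
for some real $b$. The mixed terms give $a_j+a_l=-b$ for all $j\neq l$. Hence $s_1=s_2=s_3$, a contradiction.

For $n=2$ and complex-linear $\bb G$, use $GL_2(\CC)$ and $\mathcal F=\mathbb P^1$, with $\bb S\otimes\bb I_T$ in place of $\widehat{\bb S}$. No dual bundles occur. Using $\mathrm{ch}_1$, we obtain $a_1x_1+a_2x_2=0$ with $x_2=-x_1\neq0$. This forces $s_1=s_2$, again a contradiction.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{SK} M.~Shehadeh and F.~R. Kschischang, ``A simple capacity-achieving scheme for channels with polarization-dependent loss,'' arXiv:2208.04467, 2022.

\bibitem{TV} D.~Tse and P.~Viswanath, \emph{Fundamentals of Wireless Communication}. Cambridge University Press, 2005.

\bibitem{SK2} M.~Shehadeh and F.~R. Kschischang, ``Polarization-dependent loss mitigation via orthogonal design precoding and interference cancellation,'' arXiv:2502.04533, 2025.

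\bibitem{Foschini} G.~J. Foschini, ``Layered space-time architecture for wireless communication in a fading environment when using multi-element antennas,'' \emph{Bell Labs Tech. J.}, vol.~1, no.~2, 1996.

\bibitem{ETW} U.~Erez, M.~D. Trott, and G.~W. Wornell, ``Rateless coding for Gaussian channels,'' arXiv:0708.2575, 2007.

\bibitem{LKHE} I.~Livni, A.~Khina, A.~Hitron, and U.~Erez, ``Space--time MIMO multicasting,'' arXiv:1204.1677, 2012.

\bibitem{KLHE} A.~Khina, I.~Livni, A.~Hitron, and U.~Erez, ``Joint unitary triangularization for Gaussian multi-user MIMO networks,'' arXiv:1306.4350, 2013.

\bibitem{OE} O.~Ordentlich and U.~Erez, ``Precoded integer-forcing universally achieves the MIMO capacity to within a constant gap,'' arXiv:1301.6393, 2013.

\bibitem{CDEF} J.~M. Cioffi, G.~P. Dudevoir, M.~V. Eyuboglu, and G.~D. Forney, Jr., ``MMSE decision-feedback equalizers and coding, Part~I,'' \emph{IEEE Trans. Commun.}, vol.~43, 1995.

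\bibitem{GL} K.~Gr\"ochenig and Y.~Lyubarskii, ``Gabor (super)frames with Hermite functions,'' \emph{Math. Ann.}, vol.~345, 2009.

\bibitem{DGM} I.~Daubechies, A.~Grossmann, and Y.~Meyer, ``Painless nonorthogonal expansions,'' \emph{J. Math. Phys.}, vol.~27, 1986.

\bibitem{BT} B.~Beckermann and A.~Townsend, ``On the singular values of matrices with displacement structure,'' \emph{SIAM J. Matrix Anal. Appl.}, vol.~38, 2017.

\bibitem{Alamouti} S.~M. Alamouti, ``A simple transmit diversity technique for wireless communications,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~16, 1998.

\bibitem{Quillen} D.~Quillen, ``Higher algebraic $K$-theory: I,'' in \emph{Lecture Notes in Mathematics}, vol.~341. Springer, 1973.

\bibitem{Weibel} C.~A. Weibel, \emph{The $K$-book: An Introduction to Algebraic $K$-theory}. American Mathematical Society, 2013.

\end{thebibliography}

\end{document}
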